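\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\bounce}{\mathsf{bounce}}
\newcommand{\Peak}{\mathsf{Peak}}
\newcommand{\Rise}{\mathsf{Rise}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\wb}{\overline{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Reciprocity, plane forests,\\ and the decorated $q,t$-Schr\"oder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the decorated $q,t$-Schr\"oder theorem of D'Adderio and Vanden Wyngaerd, for all three of the statistics $\dinv$, $\bounce$ and $\bounce'$. The Cauchy identity and Macdonald--Koornwinder reciprocity give one recursion for one generating function. Two specializations of this recursion count plane forests level by level, and the theorem follows by reading the forests depth first and breadth first.
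\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The symmetric function $\nabla e_n$ arose in the work of Garsia and Haiman on diagonal harmonics \cite{GH}. Garsia and Haglund \cite{GHag} showed that $\langle\nabla e_n,e_n\rangle$ is a $q,t$-enumerator of Dyck paths, and Haglund's $q,t$-Schr\"oder theorem \cite{Hag04} extended this to $\langle\nabla e_n,e_ah_b\rangle$. The Delta conjecture of Haglund, Remmel and Wilson \cite{HRW} replaces $\nabla$ by the operator $\Delta'_{e_{n-k-1}}$, and decorates $k$ rises of the paths. After related work of Wilson \cite{Wil} and Zabrocki \cite{Zab}, its Schr\"oder case was settled by D'Adderio and Vanden Wyngaerd in the following form (the notation is explained in Sections~\ref{sec:sf} and~\ref{sec:comb}).

\begin{theorem}[{\cite[Theorem~6.2]{DVW}}]\label{thm:main}
Let $a,b,k\geq 0$ and $n=a+b\geq k+1$. Then
\begin{align*}
\langle \Delta'_{e_{n-k-1}}e_n,e_ah_b\rangle
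&=\sum_{D\in\mathcal D_n^{(b,k)}}q^{\dinv(D)}t^{\area(D)}\\
&=\sum_{D\in\mathcal D_n^{(b,k)}}q^{\area(D)}t^{\bounce(D)}
=\sum_{D\in\mathcal D_n^{(b,k)}}q^{\area(D)}t^{\bounce'(D)}.
\end{align*}
If $a\geq1$, the same equalities hold with $s_{b+1,1^{a-1}}$ in place of $e_ah_b$ and with the three sums restricted to $\widetilde{\mathcal D}_n^{(b,k)}$, $\widehat{\mathcal D}_n^{(b,k)}$ and $\overline{\mathcal D}_n^{(b,k)}$ respectively. In this second version the common value is symmetric in $b$ and $k$.
\end{theorem}

The proof in \cite{DVW} (see also \cite{Memoir}) matches the recursions of three families of plethystic formulae. Its core is a summation formula with a long proof. It also relies on Haglund's theorems about the symmetric functions $E_{n,k}$, on an identity for Pieri coefficients, and on four lemmas about $q$-binomials. D'Adderio, Iraci and Vanden Wyngaerd \cite{DIVW} later found a simpler recursion, which they deduced from the same summation formula. D'Adderio and Romero \cite{DR} shortened the proofs of many identities of this kind by developing commutation relations for Theta operators out of the five-term relation of Garsia and Mellit \cite{GM}.

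The equality involving $\dinv$ is now also a special case of the rise version of the Delta conjecture, proved in \cite{DM} and \cite{BHMPS} with the Dyck path algebra and the elliptic Hall algebra respectively, and of the Schr\"oder case of the Theta conjecture \cite{II}. In a different direction, Baek, Hwang, La and Yang \cite{BHLY} recently proved the $q,t$-Catalan case and a refinement of it without Macdonald polynomials, by partial fractions and symmetrization.

\medskip

In this article we prove the whole of Theorem~\ref{thm:main} from four textbook facts about Macdonald polynomials, listed in Section~\ref{sec:toolkit}. We use no Theta operators, no $E_{n,k}$, no Pieri coefficients and no $q$-binomial identities. Everything comes from the series
\begin{equation}\label{eq:W}
W_k(\alpha,\beta;\gamma,\delta):=\sum_{\mu}\frac{\Ht_\mu[M[k]_q]}{w_\mu}\prod_{\chi\in\mu}\frac{(\alpha+\beta\chi)(1+\gamma\chi)}{1-\delta\chi}\ \in\ \mathbb Q(q,t)[[\alpha,\beta,\gamma,\delta]],
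\end{equation}
where $\chi$ runs over the monomials $q^it^j$ attached to the cells of $\mu$. Define polynomials $\phi_{k,r}$ by
\begin{equation}\label{eq:phi}
\sum_{r\geq0}\phi_{k,r}(\alpha,\beta)\,u^r:=\prod_{j=0}^{k-1}\frac{1+\alpha q^ju}{1-\beta q^ju}.
\end{equation}

\begin{theorem}\label{thm:rec}
For every $k\geq0$,
\[
W_k(\alpha,\beta;\gamma,\delta)=\sum_{r\geq0}\phi_{k,r}(\alpha,\beta)\,W_r(\gamma,\delta;\alpha,t\beta).
\]
\end{theorem}

Coefficient by coefficient, this is the recursion of \cite[Section~3.3]{DIVW}, and we deduce it from the summation formula as is done there. The simplification comes from two observations. First, the summation formula is just reciprocity with a one-row partition, summed against the Cauchy kernel. Second, $W_1$ at $\delta=0$ is the generating function of the scalar products in Theorem~\ref{thm:main} and expands into the $\dinv$ enumerator, while $W_1$ at $\alpha=0$ expands into the $\bounce'$ enumerator, and one step of the recursion identifies the two.

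Combining the Cauchy identity with reciprocity in order to exchange two sums is an old idea: it is how Baker and Forrester \cite{BF} obtained their multivariate Heine transformation. On the combinatorial side, our counts are generating function versions of the decompositions in \cite{Wil,DVW}, and the description of Haglund's $\zeta$ map by two readings of a plane tree is known (see \cite{CFM,Fang}). We prove all that we need of these.

\bigskip

The article is structured as follows.

Section~\ref{sec:sf} lists the facts that we quote and draws three consequences from them.

Section~\ref{sec:comb} defines the statistics, translates them to plane forests, and counts the forests.

Section~\ref{sec:sum} proves the summation formula, and Section~\ref{sec:rec} proves Theorem~\ref{thm:rec}.

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:open} records a question.

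\section{Symmetric functions}\label{sec:sf}

\subsection{Notation}

We work over $\mathbb Q(q,t)$, with the Hall scalar product and the plethystic notation of \cite{Hag08}. Set
\[
M:=(1-q)(1-t),\qquad [k]_q:=\frac{1-q^k}{1-q},\qquad \Omega[X]:=\sum_{n\geq0}h_n[X].
\]
Thus $\Omega[X+Y]=\Omega[X]\Omega[Y]$, and $\Omega[u]=1/(1-u)$ for a variable $u$.

We identify the cell of a partition $\mu$ having co-arm $i$ and co-leg $j$ with the monomial $\chi=q^it^j$, and we write $a(\chi)$ and $l(\chi)$ for its arm and leg. Set
\[
B_\mu:=\sum_{\chi\in\mu}\chi,\qquad
\Pi_\mu:=\prod_{\chi\in\mu,\ \chi\neq1}(1-\chi),\qquad
w_\mu:=\prod_{\chi\in\mu}(q^{a(\chi)}-t^{l(\chi)+1})(t^{l(\chi)}-q^{a(\chi)+1}),
\]
and $\wb_\mu:=(-1)^{|\mu|}w_\mu$. Sums over $\mu$ or $\lambda$ with no stated range run over all partitions, the empty one included.

\subsection{What we use about Macdonald polynomials}\label{sec:toolkit}

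The modified Macdonald polynomials $\Ht_\mu[X]$ form a basis of the symmetric functions, with $\Ht_\mu$ homogeneous of degree $|\mu|$ and $\Ht_\varnothing=1$. The delta operators are defined by $\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu$ and $\Delta'_f\Ht_\mu=f[B_\mu-1]\Ht_\mu$, and $\nabla=\Delta_{e_n}$ in degree $n$.

The following four facts go back to \cite[Chapter~VI]{Mac}. For the present notation see \cite[Chapter~2]{Hag08}, and \cite[Theorem~3.3]{GHT} for the second one.

The \emph{Cauchy identity} is
\begin{equation}\label{eq:cauchy}
\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[Y]}{\wb_\mu}=\Omega\left[-\frac{XY}{M}\right],
\qquad\text{that is,}\qquad
\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu}=e_n\left[\frac{XY}{M}\right].
\end{equation}
\emph{Macdonald--Koornwinder reciprocity} states that, for all partitions $\lambda$ and $\mu$,
\begin{equation}\label{eq:recip}
\Ht_\lambda[1-u+uMB_\mu]\prod_{\chi\in\mu}(1-u\chi)=\Ht_\mu[1-u+uMB_\lambda]\prod_{\chi\in\lambda}(1-u\chi).
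\end{equation}
For one-row partitions,
\begin{equation}\label{eq:row}
\Ht_{(k)}[X]=(1-q)(1-q^2)\cdots(1-q^k)\,h_k\left[\frac{X}{1-q}\right].
\end{equation}
Finally, for $\mu\vdash n$ and $0\leq b<n$,
\begin{equation}\label{eq:hook}
\langle\Ht_\mu,s_{b+1,1^{n-b-1}}\rangle=e_{n-b-1}[B_\mu-1].
\end{equation}

Taking $\lambda=\varnothing$ in \eqref{eq:recip} evaluates $\Ht_\mu[1-u]$, and by homogeneity
\begin{equation}\label{eq:eval}
\Ht_\mu[\alpha-\beta]=\prod_{\chi\in\mu}(\alpha-\beta\chi).
\end{equation}

\subsection{Three special cases of reciprocity}

For $k\geq0$ set
\[
g_k[X]:=(1-q^k)\,h_k\left[\frac{X}{1-q}\right].
\]

\begin{lemma}
For nonempty partitions $\lambda,\mu$ and for $k,r\geq0$,
\begin{align}
\Pi_\lambda\,\Ht_\mu[MB_\lambda]&=\Pi_\mu\,\Ht_\lambda[MB_\mu],\label{eq:r1}\\
\Ht_\mu[M[k]_q]&=\Pi_\mu\,g_k[MB_\mu],\label{eq:r2}\\
(1-q^r)\,h_r[(u-1)[k]_q]&=(1-q^k)\,u^{r-k}\,h_k[(u-1)[r]_q].\label{eq:r3}
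\end{align}
\end{lemma}

\begin{proof}
Dividing \eqref{eq:recip} by $1-u$ and setting $u=1$ gives \eqref{eq:r1}. For $k\geq1$ we have $B_{(k)}=[k]_q$ and, by \eqref{eq:row}, $\Ht_{(k)}/\Pi_{(k)}=g_k$. So \eqref{eq:r2} is the case $\lambda=(k)$ of \eqref{eq:r1}. If also $\mu=(r)$ with $r\geq1$, it reads
\[
(1-q^r)\,h_r[(1-t)[k]_q]=(1-q^k)\,h_k[(1-t)[r]_q].
\]
Put $t=1/u$ in this polynomial identity and multiply by $u^r$ to get \eqref{eq:r3}. Both sides of \eqref{eq:r2} vanish if $k=0$, and both sides of \eqref{eq:r3} vanish if $kr=0$.
\end{proof}

\section{Combinatorics of decorated Dyck paths}\label{sec:comb}

\subsection{Paths and statistics}

The definitions in this subsection are those of \cite[Section~2]{DVW}.

A \emph{Dyck path} of size $n\geq1$ goes from $(0,0)$ to $(n,n)$ by north and east steps and never passes below the diagonal. We identify its $i$-th north step with the row $i$. Its \emph{area word} is $w_1\cdots w_n$, where $w_i$ is $i-1$ minus the abscissa of that step. A north step is a \emph{peak} if the next step goes east, and a \emph{rise} otherwise.

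A \emph{decorated Dyck path} $D$ is a Dyck path with a chosen set $\Peak(D)$ of peaks and a chosen set $\Rise(D)$ of rises, which are said to be decorated. Those of size $n$ with $b$ decorated peaks and $k$ decorated rises form the set $\mathcal D_n^{(b,k)}$. The subsets $\widetilde{\mathcal D}_n^{(b,k)}$, $\widehat{\mathcal D}_n^{(b,k)}$ and $\overline{\mathcal D}_n^{(b,k)}$ are obtained by forbidding a decoration on one peak: respectively the last occurrence of the largest letter of the area word, the first peak, and the peak in row $n$.

Let $P$ be a set of peaks. Call a row \emph{open} if it is not in $P$, and let $o(h)$ be the number of open rows among $1,\dots,h$. Deleting the east step after each peak in $P$ gives a path $D^P$. The \emph{$P$-bounce path} starts at the origin and goes north until it meets the beginning of an east step of $D^P$, say at height $h$. It then goes east to the point $(o(h),h)$, where it meets the diagonal (shifted by the deletions). There it turns north again, and it continues in this way until it reaches height $n$. The rows crossed by its successive vertical runs receive the \emph{$P$-labels} $0,1,2,\dots$.

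The four statistics are as follows.
\begin{itemize}
\item $\area(D)$ is the sum of the $w_i$ such that $i-1\notin\Rise(D)$.
\item $\dinv(D)$ is the number of pairs $i<j$ such that either $w_i=w_j$ and $i\notin\Peak(D)$, or $w_i=w_j+1$ and $j\notin\Peak(D)$.
\item $\bounce(D)$ is the sum of the $\varnothing$-labels of the rows not in $\Peak(D)$.
\item $\bounce'(D)$ is the sum of the $\Peak(D)$-labels of all the rows.
\end{itemize}
Summing over all decorated Dyck paths of size $n$, we set
\begin{align*}
\mathbf D_n(y,z)&:=\sum_D q^{\dinv(D)}\,t^{\area(D)}\,y^{|\Peak(D)|}z^{|\Rise(D)|},\\
\mathbf B_n(y,z)&:=\sum_D q^{\area(D)}\,t^{\bounce(D)}\,y^{|\Peak(D)|}z^{|\Rise(D)|},\\
\mathbf B'_n(y,z)&:=\sum_D q^{\area(D)}\,t^{\bounce'(D)}\,y^{|\Peak(D)|}z^{|\Rise(D)|}.
\end{align*}

\subsection{Two readings of a plane forest}

A \emph{plane forest} is a finite sequence of plane rooted trees. Its roots have depth $0$, and we regard them as siblings. We write $\dep(v)$ for the depth of a vertex $v$. \emph{Level} $i$ consists of the vertices of depth $i$, ordered from left to right. Set
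\[
\dd(v):=\#\{\text{vertices right of $v$ in its level}\}+\#\{\text{children of vertices left of $v$ in its level}\}.
\]

\emph{Depth-first reading.} Listing the depths of the vertices in preorder is the classical bijection between plane forests with $n$ vertices and area words of length $n$. The peaks are the leaves, the rises are the internal vertices, and the row after a rise is its first child. Within a level, preorder is the left-to-right order. A vertex of depth $\dep(v)+1$ precedes $v$ exactly when its parent is to the left of $v$. Hence
\begin{equation}\label{eq:dfs}
\dinv(D)=\sum_{v\notin\Peak(D)}\dd(v),\qquad
\area(D)=\sum_v\dep(v)-\sum_{v\in\Rise(D)}(\dep(v)+1).
\end{equation}

\emph{Breadth-first reading.} Let $P$ be a set of peaks of a Dyck path $D$, and let $m_i$ be the abscissa of the $i$-th north step of $D^P$, so that
\begin{equation}\label{eq:wm}
w_i=o(i-1)-m_i.
\end{equation}
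Make the row $i$ a root if $m_i=0$, and a child of the $m_i$-th open row otherwise. Order siblings by their numbers.

\begin{lemma}\label{lem:bfs}
This is a bijection from the pairs $(D,P)$ of size $n$ to the plane forests with $n$ vertices and a chosen set $P$ of leaves. The rows $1,\dots,n$ are the vertices read level by level, from left to right. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $P$-label of $i$ is $\dep(i)$;
\item $i$ is a rise if and only if $i$ is open and $i+1$ is a sibling of $i$;
\item $w_i$ is the number of open vertices that come before $i$ and, if $i$ is not a root, after its parent.
\end{enumerate}
\end{lemma}

\begin{proof}
An east step can be reinserted after any north step. So, by \eqref{eq:wm}, a pair $(D,P)$ amounts to a subset $P\subseteq\{1,\dots,n\}$ and integers $0\leq m_1\leq\dots\leq m_n$ with $m_i\leq o(i-1)$. The last condition says that parents precede their children. The monotonicity says that the roots come first and that the other vertices are ordered as their parents are. Together they say that the numbering goes level by level, from left to right.

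The first vertical run of the $P$-bounce path crosses the rows with $m_i=0$, which are the roots. If a run ends at height $h<n$, the next one ends at height $\#\{i: m_i\leq o(h)\}$, which counts the roots and the children of $1,\dots,h$. By induction the runs are the levels, proving (a). The row $i$ is a rise exactly when $i\notin P$ and $m_{i+1}=m_i$, which is (b). Finally, (c) is \eqref{eq:wm}.
\end{proof}

\begin{example}
Take two roots $1,2$, let $3$ be the child of $1$, let $4,5$ be the children of $2$, and let $6$ be the child of $4$. The values of $\dd$ on $1,\dots,6$ are $1,1,2,1,1,0$. The depth-first reading is the area word $010121$. The breadth-first reading is the path $NNENENNEENEE$ if $P=\varnothing$, and $NNENEENNENEE$ if $P=\{3\}$. In both cases the $P$-labels are $001112$.
\end{example}

\subsection{The first bounce}

Passing from one reading to the other gives the following form of the decorated $\zeta$ map of \cite{DVW}.

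\begin{proposition}\label{prop:zeta}
For $n\geq1$ we have $(1+z)\,\mathbf B_n(y,z)=(1+y)\,\mathbf D_n(z,y)$.
\end{proposition}

\begin{proof}
By \eqref{eq:dfs}, a forest with all its possible decorations contributes to $\mathbf D_n(z,y)$ the product
\begin{equation}\label{eq:forest}
\prod_v q^{\dd(v)}t^{\dep(v)}\prod_{v\text{ leaf}}\bigl(1+zq^{-\dd(v)}\bigr)\prod_{v\text{ internal}}\bigl(1+yt^{-\dep(v)-1}\bigr).
\end{equation}
Now read the same forest breadth first, with $P=\varnothing$. The $j$-th east step of the resulting path has height $\#\{i:m_i<j\}=j+\dd(j)$. Counting the area by columns, we get $\sum_iw_i=\sum_j\dd(j)$. By Lemma~\ref{lem:bfs}(a), this path contributes to $\mathbf B_n(y,z)$ the product
\[
\prod_v q^{\dd(v)}t^{\dep(v)}\prod_{i\text{ rise}}\bigl(1+zq^{-w_{i+1}}\bigr)\prod_{i\text{ peak}}\bigl(1+yt^{-\dep(i)}\bigr).
\]
By Lemma~\ref{lem:bfs}(b), the peaks are the last root and the last child of each internal vertex. So the product over peaks is $1+y$ times the last product in \eqref{eq:forest}.

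For $h\geq1$, the path crosses the line of slope $1$ through $(0,h)$ as often upwards as downwards. The upward crossings occur between two north steps, and they correspond to the rises $i$ with $w_{i+1}=h$. The downward crossings occur between two east steps, and they correspond to the leaves $j<n$ with $\dd(j)=h$. The remaining leaf $n$ has $\dd(n)=0$. So $1+z$ times the product over rises is the product over leaves in \eqref{eq:forest}.
\end{proof}

\subsection{Counting level by level}

By \eqref{eq:phi}, the polynomial $\phi_{k,r}$ is homogeneous of degree $r$ in $\alpha,\beta$. Moreover $\phi_{k,0}=1$, and for $r\geq1$
\begin{equation}\label{eq:phi1}
\phi_{0,r}=0,\qquad \phi_{1,r}(\alpha,\beta)=(\alpha+\beta)\beta^{r-1}.
\end{equation}
Hence we can define a power series
\begin{equation}\label{eq:S}
S(\alpha,\beta;\gamma,\delta):=\sum\ \prod_{i\geq0}\phi_{s_{i-1},r_i}(\alpha,t^i\beta)\,\phi_{r_i,s_i}(\gamma,t^i\delta),
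\end{equation}
where $s_{-1}=1$ and the sum is over the sequences $r_0,s_0,r_1,s_1,\dots$ consisting of finitely many positive integers followed by zeros. The zero sequence contributes $1$.

\begin{proposition}\label{prop:levels}
As power series in $x,p,z$,
\begin{align}
S(xz,x;p,0)&=1+(1+z)\sum_{n\geq1}(xp)^n\,\mathbf D_n(1/p,z),\label{eq:SD}\\
S(0,x;p,xpz)&=1+\sum_{n\geq1}(xp)^n\,\mathbf B'_n(1/p,z).\label{eq:SB}
\end{align}
\end{proposition}

\begin{proof}
Call a vertex open if it is not a decorated peak. In both sums over $n$, a path has its $q,t$-weight multiplied by $x$ for each vertex, by $p$ for each open vertex, and by $z$ for each decorated rise. We build its forest one level at a time, and we let $s_i$ be the number of open vertices in level $i$. Only open vertices can have children. We number the open vertices of each level $0,1,2,\dots$ from right to left.

\smallskip
\emph{Proof of \eqref{eq:SD}.} Use the depth-first reading and \eqref{eq:dfs}, and let $r_i$ be the size of level $i$.

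First we create level $i\geq1$. A child of the open vertex number $j$ adds $1$ to $\dd(v)$ for each of the $j$ open vertices $v$ to the right of its parent. So it has weight $xt^iq^j$, except that the first child has weight $xzq^j$ if we make the parent a decorated rise. With $u$ marking the children, this parent contributes
\[
1+\frac{(xt^i+xz)q^ju}{1-xt^iq^ju}=\frac{1+xzq^ju}{1-xt^iq^ju}.
\]
Multiplying over $j$, we see that level $i$ is created with total weight $\phi_{s_{i-1},r_i}(xz,t^ix)$. Level $0$ is created with weight $x^{r_0}$, which is $\phi_{1,r_0}(xz,x)/(1+z)$ by \eqref{eq:phi1}.

Then we choose the open vertices of level $i$. With $u$ now marking these, a vertex having $j$ vertices to its right contributes $1+pq^ju$. This gives $\phi_{r_i,s_i}(p,0)$, and proves \eqref{eq:SD}.

\smallskip
\emph{Proof of \eqref{eq:SB}.} Use Lemma~\ref{lem:bfs} with $P=\Peak(D)$, so that $\bounce'$ is the sum of the depths. Cut each level into \emph{blocks}, ending a block at every vertex that is not a decorated rise, and let $r_i$ be the number of blocks in level $i$. By (b), choosing the decorated rises is the same as cutting the levels into nonempty blocks of consecutive siblings, in each of which all the vertices before the last are open.

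Only the first vertex of each block contributes to the area. By (c), it contributes the number of open vertices to the right of its parent in the previous level (none, for a root), plus the number of open vertices to the left of the block in its own level.

First we create the blocks of level $i$, each consisting for now of its last vertex. For $i\geq1$, the open vertex number $j$ of level $i-1$ receives any number of blocks, each of weight $xt^iq^j$. This gives $\phi_{s_{i-1},r_i}(0,t^ix)$. The same expression gives the correct weight $x^{r_0}$ for $i=0$.

Then we complete the blocks. If a block has $j$ blocks to its right, each of its open vertices adds $j$ to the area. Its last vertex may or may not be open, and is preceded by any number of decorated rises. With $u$ marking the open vertices, the block contributes
\[
\frac{1+pq^ju}{1-xt^ipz\,q^ju}.
\]
This gives $\phi_{r_i,s_i}(p,t^ixpz)$, and proves \eqref{eq:SB}.
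\end{proof}

\section{A summation formula}\label{sec:sum}

\begin{theorem}\label{thm:sum}
For every $k\geq0$,
\begin{equation}\label{eq:sum}
\sum_\mu\frac{\Ht_\mu[X]\,\Ht_\mu[\alpha-\beta]}{\wb_\mu}\,g_k[MB_\mu]
=\Omega\left[\frac{(t\beta-\alpha)X}{M}\right]\sum_{r\geq0}h_r[(\beta-\alpha)[k]_q]\,g_r[X].
\end{equation}
\end{theorem}

\begin{proof}
On each side, the part of degree $m$ in $X$ is homogeneous of degree $m$ in $\alpha,\beta$. So we may take $\alpha=1$ and $\beta=u$. Set $A:=(1-u)/(1-q)$. By \eqref{eq:row} and \eqref{eq:eval}, reciprocity \eqref{eq:recip} with $\lambda=(j)$, $j\geq0$, says that
\[
\Ht_\mu[1-u]\;h_j[A+u(1-t)B_\mu]=h_j[A]\;\Ht_\mu[1-tu-(1-t)uq^j].
\]
Multiply by $v^j\Ht_\mu[X]/\wb_\mu$, where $v$ is a new variable, and sum over $j$ and $\mu$. We get
\begin{align*}
\Omega[vA]\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[1-u]}{\wb_\mu}&\,\Omega[uv(1-t)B_\mu]\\
\text{(by \eqref{eq:cauchy})}\quad&=\Omega\left[\frac{(tu-1)X}{M}\right]\sum_{j\geq0}v^jh_j[A]\;\Omega\left[\frac{uq^jX}{1-q}\right]\\
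&=\Omega\left[\frac{(tu-1)X}{M}\right]\sum_{r\geq0}u^rh_r\left[\frac{X}{1-q}\right]\Omega[vq^rA],
\end{align*}
where in the last step we expanded the last factor and summed over $j$. Divide by $\Omega[vA]$, note that $q^rA-A=(u-1)[r]_q$, and take the coefficient of $v^k$. After division by $u^k$ this gives
\begin{multline}\label{eq:sum2}
\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[1-u]}{\wb_\mu}\,h_k[(1-t)B_\mu]\\
=\Omega\left[\frac{(tu-1)X}{M}\right]\sum_{r\geq0}u^{r-k}h_k[(u-1)[r]_q]\;h_r\left[\frac{X}{1-q}\right].
\end{multline}
Now multiply by $1-q^k$ and apply \eqref{eq:r3}.
\end{proof}

\begin{remark}
The part of \eqref{eq:sum2} of degree $m$ in $X$ and $\ell$ in $u$ is $(-1)^{m+\ell}$ times the summation formula \cite[Theorem~3.1]{DVW}. To see this, expand
\[
u^{r-k}h_k[(u-1)[r]_q]=\sum_{s+j=r}(-1)^su^j\,e_s[[r]_q]\,h_{k-s}[[r]_q].
\]
\end{remark}

\section{One family of plethystic formulae}\label{sec:rec}

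\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We claim that for every partition $\lambda$
\begin{equation}\label{eq:lambda}
\sum_\mu\frac{\Ht_\mu[M[k]_q]\,\Ht_\mu[\alpha-\beta]}{\wb_\mu}\,\Ht_\lambda[MB_\mu]
=\Omega[(t\beta-\alpha)B_\lambda]\sum_{r\geq0}h_r[(\beta-\alpha)[k]_q]\,\Ht_\lambda[M[r]_q].
\end{equation}
For $\lambda=\varnothing$ this is \eqref{eq:cauchy}. For $\lambda\neq\varnothing$, put $X=MB_\lambda$ in \eqref{eq:sum}, viewed as an identity of power series in $\alpha,\beta$, and multiply by $\Pi_\lambda$. The right hand side becomes that of \eqref{eq:lambda}, by \eqref{eq:r2}. On the left, for $\mu\neq\varnothing$, \eqref{eq:r1} and \eqref{eq:r2} give
\[
\Pi_\lambda\Ht_\mu[MB_\lambda]\,g_k[MB_\mu]=\Ht_\lambda[MB_\mu]\,\Pi_\mu\,g_k[MB_\mu]=\Ht_\lambda[MB_\mu]\,\Ht_\mu[M[k]_q],
\]
while for $\mu=\varnothing$ the first and last expressions both vanish. This proves the claim.

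Multiply \eqref{eq:lambda} by $\Ht_\lambda[\gamma-\delta]/\wb_\lambda$ and sum over $\lambda$. Using \eqref{eq:cauchy} on the left, we obtain
\begin{multline*}
\sum_\mu\frac{\Ht_\mu[M[k]_q]}{\wb_\mu}\,\Ht_\mu[\alpha-\beta]\,\Omega[(\delta-\gamma)B_\mu]\\
=\sum_{r\geq0}h_r[(\beta-\alpha)[k]_q]\sum_\lambda\frac{\Ht_\lambda[M[r]_q]}{\wb_\lambda}\,\Ht_\lambda[\gamma-\delta]\,\Omega[(t\beta-\alpha)B_\lambda].
\end{multline*}
By \eqref{eq:eval} and the definitions \eqref{eq:W} and \eqref{eq:phi}, this reads
\[
W_k(-\alpha,\beta;-\gamma,\delta)=\sum_{r\geq0}\phi_{k,r}(-\alpha,\beta)\,W_r(-\gamma,\delta;-\alpha,t\beta),
\]
where the minus signs are now ordinary ones. It remains to change the signs of $\alpha$ and $\gamma$.
\end{proof}

\begin{corollary}\label{cor:WS}
We have $W_1(\alpha,\beta;\gamma,\delta)=S(\alpha,\beta;\gamma,\delta)$.
\end{corollary}

\begin{proof}
Two applications of Theorem~\ref{thm:rec} give
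\[
W_k(\alpha,\beta;\gamma,\delta)=\sum_{r,s\geq0}\phi_{k,r}(\alpha,\beta)\,\phi_{r,s}(\gamma,\delta)\,W_s(\alpha,t\beta;\gamma,t\delta).
\]
Iterate this, starting from $k=1$, and note that $W_0=1$. After $m$ iterations, the terms that still contain some $W_s$ with $s\geq1$ have order at least $2m$ in $\alpha,\beta,\gamma,\delta$. So in the limit we get \eqref{eq:S}.
\end{proof}

\begin{corollary}\label{cor:link}
We have $W_1(xz,x;p,0)-1=(1+z)\bigl(W_1(0,x;p,xpz)-1\bigr)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rec} and \eqref{eq:phi1},
\begin{align*}
W_1(xz,x;p,0)-1&=(1+z)\sum_{r\geq1}x^r\,W_r(p,0;xz,tx),\\
W_1(0,x;p,xpz)-1&=\sum_{r\geq1}x^r\,W_r(p,xpz;0,tx).
\end{align*}
The two series $W_r$ are equal, because in both of them a cell $\chi$ contributes to \eqref{eq:W} the factor $p(1+xz\chi)/(1-tx\chi)$.
\end{proof}

\section{The decorated $q,t$-Schr\"oder theorem}\label{sec:proof}

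\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $Y=M$ in \eqref{eq:cauchy} gives $e_n=\sum_{\mu\vdash n}\Ht_\mu[M]\Ht_\mu[X]/w_\mu$. So, by \eqref{eq:hook}, for $n\geq1$
\[
C_n(y,z):=\sum_{b,k=0}^{n-1}\langle\Delta'_{e_{n-k-1}}e_n,s_{b+1,1^{n-b-1}}\rangle\,y^bz^k
=\sum_{\mu\vdash n}\frac{\Ht_\mu[M]}{w_\mu}\prod_{\chi\in\mu,\ \chi\neq1}(y+\chi)(z+\chi).
\]
In particular $C_n(y,z)=C_n(z,y)$. By the Pieri rule for Schur functions, $\langle\Delta'_{e_{n-k-1}}e_n,e_{n-b}h_b\rangle$ is the coefficient of $y^bz^k$ in $(1+y)C_n(y,z)$. Thus the first assertion of the theorem is
\begin{equation}\label{eq:goal}
(1+y)\,C_n(y,z)=\mathbf D_n(y,z)=\mathbf B_n(y,z)=\mathbf B'_n(y,z).
\end{equation}

Directly from \eqref{eq:W} we have
\[
W_1(xz,x;p,0)=1+(1+z)\sum_{n\geq1}(xp)^n\,(1+1/p)\,C_n(1/p,z).
\]
Comparing with \eqref{eq:SD} through Corollary~\ref{cor:WS}, we get $\mathbf D_n=(1+y)C_n$. Proposition~\ref{prop:zeta} and the symmetry of $C_n$ then give $\mathbf B_n=(1+y)C_n$. Finally, Corollaries~\ref{cor:WS} and~\ref{cor:link}, together with \eqref{eq:SD} and \eqref{eq:SB}, give $\mathbf B'_n=\mathbf D_n$. This proves \eqref{eq:goal}.

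For the second assertion, recall that decorations on peaks never affect the area. The last occurrence of the largest letter of the area word is a leaf with $\dd=0$, so decorating it does not change $\dinv$. The first peak has $\varnothing$-label $0$, so decorating it does not change $\bounce$. Decorating row $n$ changes none of the $m_i$ and none of the $o(h)$ with $h<n$, so it does not change $\bounce'$. Hence $\mathbf D_n$, $\mathbf B_n$ and $\mathbf B'_n$ are $1+y$ times their restrictions to the sets $\widetilde{\mathcal D}_n^{(b,k)}$, $\widehat{\mathcal D}_n^{(b,k)}$ and $\overline{\mathcal D}_n^{(b,k)}$ respectively. By \eqref{eq:goal}, each of these restrictions equals the symmetric polynomial $C_n(y,z)$.
\end{proof}

\begin{remark}
The other symmetric function identity on which \cite{DVW} rests comes out as a by-product. Divide Corollary~\ref{cor:link} by $(1+z)(1+p)$ and take the coefficient of $x^{a+b}p^az^k$. By \eqref{eq:hook} we get, for $b\geq1$ and $0\leq k\leq a$,
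\[
\langle\Delta'_{e_a}\Delta'_{e_{a+b-k-1}}e_{a+b},h_{a+b}\rangle=\langle\Delta_{h_k}\Delta'_{e_{a-k}}e_{a+b-k},e_{a+b-k}\rangle,
\]
which is \cite[Theorem~5.1]{DVW}. With $n=a+b$ and $\ell=b-1$, it says that $\langle\Delta_{h_k}\nabla e_{n-k},s_{\ell+1,1^{n-k-\ell-1}}\rangle$ is the coefficient of $y^\ell z^k$ in $C_n(y,z)$. This scalar product is therefore symmetric in $k$ and $\ell$, as conjectured in \cite{HRW} and first proved in \cite{DVW}.
\end{remark}

\section{A question}\label{sec:open}

Our proof that $\mathbf D_n=\mathbf B'_n$ is not bijective. It comes down to the equality $W_r(p,0;xz,tx)=W_r(p,xpz;0,tx)$, which is evident from the sum over partitions but not from the expansion by levels. Can this equality be seen directly on plane forests? That would give one of the bijective explanations requested in \cite[Section~8]{DVW}.

\end{document}
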